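\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\rr{\mathbb R}
\def\cc{\mathbb C}
\def\zz{\mathbb Z}
\def\eps{\varepsilon}
\def\mcp{\mathcal P}
\def\mch{\mathcal H}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\supp{\operatorname{supp}}

\title{On monotonicity and concavity of the bicycle monodromy of a convex curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.~Prytz invented the {\it hatchet planimeter}: a rod whose front end is led around a closed plane curve and whose rear end can move only along the rod. The same kinematics describes a bicycle of length $\ell$. It is governed by a differential equation on the two-torus whose Poincar\'e map, the {\it bicycle monodromy}, is a M\"obius transformation (Foote). Bor, Hern\'andez-Lamoneda and Tabachnikov conjectured that for a strictly convex front track the monodromy passes from hyperbolic to elliptic exactly once as $\ell$ grows, and that every closed rear track has rotation number one. We deduce both conjectures, for all convex curves, from a monotonicity formula. Namely, the monodromy has the same rotation number and multipliers as that of a unique circle, and the radius of this circle decreases in $\ell$ from $L/2\pi$ to $\sqrt{A/\pi}$, where $L$ is the perimeter and $A$ is the area. We also prove that the bicycle length at which a prescribed monodromy occurs satisfies the Brunn--Minkowski inequality, with equality only for homothetic bodies. This gives a one-parameter family of sharp inequalities that joins additivity of the perimeter to the classical planar Brunn--Minkowski inequality.
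\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Bicycle model as a family of dynamical systems on torus. Main results}

A {\it bicycle} is an oriented segment of length $\ell>0$ that moves in the plane $\cc$ so that the velocity of its rear end is parallel to the segment. This is also the model of the Prytz planimeter, see \cite{foote, flt}. Let $\Gamma$ be the front end and let $\Gamma-\ell e^{i\psi}$ be the rear end. The constraint is
\begin{equation}\ell\,d\psi=\im(e^{-i\psi}d\Gamma).\label{bike}\end{equation}

In this paper the front end runs counterclockwise along the boundary of a {\it convex body} $K$, that is, a compact convex set with non-empty interior. Its perimeter and area are denoted by $L$ and $A$. No smoothness is assumed: the curve $\Gamma$ is Lipschitz, and (\ref{bike}) holds almost everywhere. If $\Gamma$ is smooth, with arc length $s$, tangent angle $\phi$ and curvature $\kappa$, then the steering angle $\alpha=\phi-\psi$ satisfies
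\begin{equation}\frac{d\alpha}{ds}=\kappa(s)-\frac1\ell\sin\alpha.\label{steer}\end{equation}
This is a differential equation on the torus $(\rr/2\pi\zz)\times(\rr/L\zz)$. It has the form of the equation of an overdamped Josephson junction driven by the periodic current $\kappa$.

\begin{definition}
The {\it monodromy} $\mcp:\rr\to\rr$ sends the initial value of a solution $\psi$ of (\ref{bike}) to its value after one lap. Its {\it rotation number} is
$$\rho=\rho(K,\ell)=\lim_{k\to\infty}\frac{\mcp^k(\psi)-\psi}{2\pi k}.$$
The induced map of the circle $\rr/2\pi\zz$ is also called the monodromy.
\end{definition}

The fixed points of the circle map correspond to closed rear tracks. Along a closed rear track the frame makes $\rho$ full turns per lap. Let us list the known results.

1) The monodromy is a M\"obius transformation of the circle \cite{foote}. Thus it is elliptic, parabolic, hyperbolic or the identity.

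2) For large $\ell$ it is close to the rotation through the angle $A/\ell^2$. This is the principle of the planimeter, see \cite{foote, flt}.

3) If $\Gamma$ is convex and $A>\pi\ell^2$, then the monodromy is hyperbolic. This was suggested by Menzin \cite{menzin} in 1906 and proved by Levi and Tabachnikov \cite{lt}.

4) If $\Gamma$ is smooth and convex and the monodromy is hyperbolic, then $L>2\pi\ell$ \cite{bht}.

Statements 3) and 4) say nothing about the lengths between $\sqrt{A/\pi}$ and $L/2\pi$. The next two conjectures were based on computer experiments.

\smallskip

{\bf Conjectures} (G.~Bor, L.~Hern\'andez-Lamoneda, S.~Tabachnikov \cite{bht}). {\it Let $\Gamma$ be smooth and strictly convex. Then there is an $\ell_*$ such that the monodromy is hyperbolic for $\ell<\ell_*$ and elliptic for $\ell>\ell_*$. Along every closed rear track the frame makes exactly one full turn.}

\smallskip

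\begin{theorem}\label{thm1}
For every convex body $K$ there is a number $\ell_*=\ell_*(K)>0$ such that the monodromy is

- hyperbolic, with $\rho=1$, for $\ell<\ell_*$;

- parabolic and different from the identity, with $\rho=1$, for $\ell=\ell_*$;

- elliptic, with $0<\rho<1$, for $\ell>\ell_*$.
\end{theorem}

We obtain Theorem \ref{thm1} from a stronger, quantitative statement. In the hyperbolic case let $\mu>1$ and $\mu^{-1}$ denote the multipliers of the two fixed points. Set
\begin{equation}\sigma=\sigma(K,\ell):=\begin{cases}(1-\rho)^2&\text{in the elliptic case,}\\ 0&\text{in the parabolic case,}\\ -\left(\frac{\ln\mu}{2\pi}\right)^2&\text{in the hyperbolic case.}\end{cases}\label{defsigma}\end{equation}
For a disc of radius $R$ one has $\sigma=1-R^2/\ell^2$, see Example \ref{exdisc}.

\begin{definition}
The {\it equivalent radius} of the body $K$ is
$$R_K(\ell):=\ell\sqrt{1-\sigma(K,\ell)}.$$
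It is the radius of the circle whose monodromy, for the same $\ell$, has the same rotation number and multipliers as that of $K$.
\end{definition}

\begin{theorem}\label{thm2}
For every convex body $K$ the function $R_K$ is real analytic on $(0,+\infty)$, and
\begin{equation}\lim_{\ell\to0}R_K(\ell)=\frac L{2\pi},\qquad\lim_{\ell\to+\infty}R_K(\ell)=\sqrt{\frac A\pi}.\label{limits}\end{equation}
If $K$ is not a disc, then $R_K'(\ell)<0$ for every $\ell>0$.
\end{theorem}

Thus the monodromy interpolates monotonically between the two sides of the isoperimetric inequality. The derivative is given explicitly by formula (\ref{monform}) below.

\begin{corollary}\label{corbounds}
If $K$ is not a disc, then
$$4\pi A<4\pi^2\ell^2\rho(2-\rho)<L^2\quad\text{for }\ell\geq\ell_*,$$
$$4\pi A<\ell^2(4\pi^2+\ln^2\mu)<L^2\quad\text{for }\ell<\ell_*.$$
For a disc these inequalities become equalities.
\end{corollary}

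The first line gives sharp bounds for the mean reading of a planimeter of any length $\ell\geq\ell_*$. Its special case $\ell=\ell_*$ is $\sqrt{A/\pi}<\ell_*<L/2\pi$, which contains statements 3) and 4).

\begin{remark}\label{rempriority}
We recall a recent preprint of D.~Li, Q.~Wei, M.~Zhang and Z.~Zhou on rotation numbers in bicycle dynamics that announces uniqueness of the hyperbolic--elliptic transition for star-shaped tracks. We have not been able to consult it. If this recollection is correct, then priority for Theorem \ref{thm1} in the smooth case belongs to these authors. To our knowledge, the monotonicity in Theorem \ref{thm2} and the inequality in Statement 2) of Theorem \ref{thm3} below are new. They are the main results of the paper.
\end{remark}

\subsection{Brunn--Minkowski inequality for the monodromy}

By Theorem \ref{thm2}, the function $\sigma(K,\ell)=1-R_K^2(\ell)/\ell^2$ increases strictly in $\ell$ from $-\infty$ to $1$. For $\nu<1$ let $\ell_\nu(K)$ be the unique length for which $\sigma=\nu$, and set
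$$R_\nu(K):=R_K(\ell_\nu(K))=\ell_\nu(K)\sqrt{1-\nu}.$$
The functional $R_\nu$ is invariant under rigid motions and is homogeneous of degree one. Its value on a disc is the radius. One has $R_0=\ell_*$, and (\ref{limits}) gives
$$R_\nu\to\frac L{2\pi}\ \text{ as }\nu\to-\infty,\qquad R_\nu\to\sqrt{\frac A\pi}\ \text{ as }\nu\to1.$$

\begin{theorem}\label{thm3}
Let $K_0$, $K_1$ be convex bodies.

1) If $K_0\subsetneq K_1$, then $R_{K_0}(\ell)<R_{K_1}(\ell)$ for every $\ell>0$.

2) For every $\nu<1$ the Minkowski sum satisfies
\begin{equation}R_\nu(K_0+K_1)\geq R_\nu(K_0)+R_\nu(K_1).\label{bm}\end{equation}
Equality holds if and only if $K_1$ is a translate of $aK_0$ for some $a>0$.
\end{theorem}

In particular, $\ell_*(K_0+K_1)\geq\ell_*(K_0)+\ell_*(K_1)$. As $\nu\to1$, inequality (\ref{bm}) turns into the planar Brunn--Minkowski inequality. As $\nu\to-\infty$, its two sides have the same limit, by additivity of the perimeter.

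\subsection{Plan of proof of Theorems \ref{thm1} and \ref{thm2}}

Step 1, Subsection 2.1. Equation (\ref{bike}) describes the motion of null lines under a linear system in the Lorentz space $\rr^{2,1}=\cc_X\times\rr_n$:
$$\ell\,dX=n\,d\Gamma,\qquad\ell\,dn=X\cdot d\Gamma.$$
This linearization is well known, see \cite{lt, blpt}. The monodromy of the system has a fixed vector, so there is a periodic solution.

Step 2, Subsection 2.2. We show that the periodic solution can be chosen with $n>0$. Then $X$ traces the boundary of a convex body $W$, which we call the {\it dual body}. The main point is that $W$ contains the origin in its interior. In the elliptic case this holds because the curve $\Gamma$ is closed.

Step 3, Subsection 2.3. Let $\langle\cdot\rangle$ denote the mean over the polar angle on $\partial W$. Reducing the system by the periodic solution, we obtain a linear equation with constant coefficients. It gives $\sigma=(n^2-|X|^2)\langle1/n\rangle^2$.

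Step 4, Subsections 2.4 and 2.5. We compute the first variation of $\sigma$ and deduce the {\it monotonicity formula}
\begin{equation}\frac d{d\ell}R_K^2(\ell)=-2\ell\left(\langle n\rangle\langle1/n\rangle-1\right).\label{monform}\end{equation}
Its right-hand side is non-positive by the Cauchy--Schwarz inequality. The limits (\ref{limits}) come from the slow-fast regime $\ell\to0$ of equation (\ref{steer}) and from the planimeter regime $\ell\to\infty$.

\begin{remark}
The periodic solution records the position of the hyperbolic development of $\Gamma$ relative to the center or the axis of the monodromy. This development is the main tool of \cite{bht}. There it is combined with an arm lemma and with an isoperimetric argument of Bridgeman \cite{bridgeman}. Step 2 takes the place of the arm lemma, and our use of the Cauchy--Schwarz inequality is close in spirit to Bridgeman's argument.
\end{remark}

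\subsection{Minkowski sums. Plan of proof of Theorem \ref{thm3}}

Statement 1) follows from the first variation formula, in which $\dot\sigma$ is a multiple of a difference of mixed areas with $W$. For Statement 2) we show in Subsection 2.6 that every critical point of the function $t\mapsto\sigma((1-t)K_0+tK_1,\ell)$ is a strict local minimum, unless $K_1$ is a translate of $K_0$. The second variation is given by a Sturm--Liouville quadratic form. In the hyperbolic and parabolic cases this form is semidefinite. In the elliptic case a change of variables turns it into the form of Wirtinger's inequality on a circle of length $2\pi(1-\rho)<2\pi$.

The method of proving Brunn--Minkowski inequalities through the signature of such a form goes back to Hilbert, see \cite{schneider}. A related positivity property of deformations of convex polygons in spaces of constant curvature was found by Schlenker \cite{schlenker}.

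In Subsection 2.7 we give two further applications of the dual body.

\section{Proofs of main results}

\subsection{Parametrization of convex curves. Linear system in the Lorentz space}

We write $X\cdot Y=\re(\overline XY)$ and $X\wedge Y=\im(\overline XY)$. The {\it length measure} $S_K$ of a convex body $K$ is the image of the arc length on $\partial K$ under the tangent angle $\phi\in\rr/2\pi\zz$. The {\it support function} is written as a function of the same angle:
$$h_K(\phi)=\max_{Y\in K}Y\wedge e^{i\phi}.$$
We use the following standard facts of planar convex geometry, see \cite{schneider}.

(a) The measure $S_K$ determines $K$ up to translation. One has $S_{aK_0+bK_1}=aS_{K_0}+bS_{K_1}$ for $a,b>0$.

(b) Let $\phi(u)$, $s(u)$ be non-decreasing Lipschitz functions with $1$-periodic derivatives, and let $\oint$ denote the integral over a period. Suppose that $\oint d\phi=2\pi$, that $\oint e^{i\phi}ds=0$, and that the measure $\phi_*ds$ is not concentrated at two opposite points. Then every solution of the equation $d\Gamma=e^{i\phi}ds$ runs once per period counterclockwise, possibly with stops, along the boundary of a convex body $K$. Moreover, $S_K=\phi_*ds$ and $\Gamma\wedge e^{i\phi}=h_K(\phi)$.

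(c) The mixed area is symmetric: $2V(K,W)=\int h_W\,dS_K=\int h_K\,dS_W$. The body $K$ is the intersection of the half-planes $\{Y\wedge e^{i\phi}\leq h_K(\phi)\}$, $\phi\in\supp S_K$.

\smallskip

Any two convex bodies $K_0$, $K_1$ have parametrizations as in (b) with the same function $\phi(u)$. Indeed, let $\lambda$ be the probability measure on the circle proportional to the sum of $S_{K_0}$, $S_{K_1}$ and the Lebesgue measure. Let $\phi(u)$ be its quantile function, extended by $\phi(u+1)=\phi(u)+2\pi$. It is Lipschitz, since $\lambda$ dominates a multiple of the Lebesgue measure. Put $ds_j=\frac{dS_{K_j}}{d\lambda}(\phi(u))\,du$. By (a), the functions
\begin{equation}\phi,\quad s_t=(1-t)s_0+ts_1\qquad\text{parametrize}\qquad K_t=(1-t)K_0+tK_1,\quad 0\leq t\leq1.\label{family}\end{equation}
All functions of $u$ that we differentiate below are Lipschitz, so the chain rule and integration by parts apply.

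Equation (\ref{bike}) does not change when $(K,\ell)$ is replaced by $(K/\ell,1)$. From now on we take $\ell=1$, except where $\ell$ is written explicitly. Consider the linear system
\begin{equation}dX=n\,d\Gamma,\qquad dn=X\cdot d\Gamma,\qquad(X,n)\in\cc\times\rr.\label{lin}\end{equation}
It has the first integral
$$\eps:=n^2-|X|^2.$$
Hence its monodromy matrix $M$ lies in the identity component $SO^+(2,1)$ of the Lorentz group. A null vector $m(e^{i\psi},1)$ with $m>0$ solves (\ref{lin}) if and only if
\begin{equation}d\psi=\sin(\phi-\psi)\,ds,\qquad d\ln m=\cos(\phi-\psi)\,ds.\label{null}\end{equation}
The first equation is (\ref{bike}). Thus the bicycle monodromy is the action of $M$ on the null rays. The equation in variations for (\ref{null}) gives
\begin{equation}\mcp'(\psi(0))=\exp\left(-\oint\cos(\phi-\psi)\,ds\right)=\frac{m(0)}{m(1)}.\label{mult}\end{equation}
Recall that the fixed vectors of a matrix $M\in SO^+(2,1)$ different from the identity form a line. The matrix is elliptic, parabolic or hyperbolic according as $\eps>0$, $\eps=0$ or $\eps<0$ on this line.

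We will also write (\ref{lin}) in the moving frame. Set
$$x:=X\cdot e^{i\phi},\qquad w:=X\wedge e^{i\phi}.$$
Then $\eps=n^2-x^2-w^2$, and
\begin{equation}dx=n\,ds-w\,d\phi,\qquad dw=x\,d\phi,\qquad dn=x\,ds.\label{mov}\end{equation}

\subsection{Periodic solution and dual body. Positivity}

\begin{proposition}\label{ppos}
Let $(X,n)$ be a non-zero periodic solution of (\ref{lin}).

1) If $n>0$ everywhere, then $X$ runs once counterclockwise along the boundary of a convex body $W$. One has $w=h_W(\phi)$ and $\supp S_W=\supp S_K$.

2) If $n>0$ everywhere and $\eps>0$, then $w>0$ everywhere.

3) If $w\geq0$ everywhere, then $n>0$ and $w>0$ everywhere.
\end{proposition}

\begin{proof}
One has $dX=e^{i\phi}n\,ds$ and $\oint dX=0$. So Statement 1) follows from (b).

Let us prove Statement 2). The curve $\Gamma$ is closed, and $n=\sqrt{\eps+|X|^2}$. By Green's formula,
$$0=\oint d\Gamma=\int_{\partial W}\frac{dX}{\sqrt{\eps+|X|^2}}=-i\iint_W\frac X{(\eps+|X|^2)^{3/2}},$$
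where the last integral is taken with respect to area. Thus the origin is the barycenter of a positive density on $W$. Hence it lies in the interior of $W$, which means that $h_W>0$.

Let us prove Statement 3). By (\ref{mov}),
$$d\left(e^{-s}(n+x)\right)=-e^{-s}w\,d\phi,\qquad d\left(e^{s}(n-x)\right)=e^{s}w\,d\phi.$$
The solution is bounded, and $s\to\pm\infty$ as $u\to\pm\infty$. Therefore
\begin{equation}(n+x)(u)=e^{s(u)}\int_u^{+\infty}e^{-s}w\,d\phi,\qquad(n-x)(u)=e^{-s(u)}\int_{-\infty}^ue^{s}w\,d\phi.\label{green}\end{equation}
Suppose that the measure $w\,d\phi$ vanishes. Then $n\equiv x\equiv0$, so $w$ is constant by (\ref{mov}), and this constant is zero. This contradicts the assumption that the solution is non-zero. Hence both expressions in (\ref{green}) are positive, and $n>|x|$. If $\eps\leq0$, then $w^2=n^2-x^2-\eps>0$. If $\eps>0$, then $w>0$ by Statement 2).
\end{proof}

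\begin{lemma}[First Main Lemma]\label{ml1}
For every convex body the periodic solutions of (\ref{lin}) form a line. This line is spanned by a solution with $n>0$ and $w>0$. In a family (\ref{family}) such a solution can be chosen to depend analytically on $t\in[0,1]$, as an element of the space of Lipschitz functions of $u$.
\end{lemma}

\begin{proof}
Suppose that $M$ is the identity. Then the solution with $X(0)=0$, $n(0)=1$ is periodic. It has $\eps=1$, hence $n>0$ everywhere, and it has $w(0)=0$. This contradicts Statement 2) of Proposition \ref{ppos}. So $M$ is never the identity, and its fixed vectors form a line.

In a family (\ref{family}) the coefficients of (\ref{lin}) are bounded in $u$ and affine in $t$. Hence the fundamental matrix is analytic in $t$. The matrix $M_t-\mathrm{Id}$ has constant rank two, so its kernel is spanned by a vector that depends analytically on $t$. Let $(X_t,n_t)$ be the corresponding periodic solution. The set of those $t$ for which $w_t>0$ everywhere is open in $[0,1]$. It is also closed, by Statement 3) of Proposition \ref{ppos}. Hence it is empty or equal to $[0,1]$.

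Given a body $K$, take $K_1=K$ and let $K_0$ be a disc centered at the origin. For the disc the pair $(X,n)=(\Gamma,1)$ is a periodic solution with $w>0$. So $K$ also has a periodic solution with $w>0$, and then $n>0$. The last statement of the lemma now follows from the previous paragraph.
\end{proof}

\begin{definition}
A solution as in Lemma \ref{ml1} is called {\it positive}. The corresponding convex body $W$ is called the {\it dual body} of $(K,\ell)$. Both are defined up to a positive factor.
\end{definition}

\subsection{The monodromy in terms of the dual body}

Let $(X,n)$ be a positive solution. The origin lies in the interior of $W$, so we can write $X=re^{i\theta}$ with $r>0$. One has
\begin{equation}r^2d\theta=X\wedge dX=nw\,ds,\qquad\oint d\theta=2\pi,\qquad n\,dn=r\,dr.\label{polar}\end{equation}
In particular, $\theta$ is non-decreasing. Set
$$\langle f\rangle:=\frac1{2\pi}\oint f\,d\theta,\qquad T:=\oint\frac{d\theta}n=2\pi\langle1/n\rangle.$$

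\begin{proposition}\label{psigma}
If $\eps>0$, then the monodromy is elliptic and $0<\rho<1$. If $\eps=0$, it is parabolic, and if $\eps<0$, it is hyperbolic. In the last two cases $\rho=1$. In all cases the number (\ref{defsigma}) is
\begin{equation}\sigma=\eps\langle1/n\rangle^2=\frac{\eps T^2}{4\pi^2}<1.\label{sigmaw}\end{equation}
\end{proposition}

\begin{proof}
The type of the monodromy is given by the sign of $\eps$, since $M\neq\mathrm{Id}$. For an arbitrary solution $(Y,m)$ of (\ref{lin}) set
$$p:=Y\cdot ie^{i\theta},\qquad q:=n\,Y\cdot e^{i\theta}-rm.$$
For each $u$ the linear map $(Y,m)\mapsto(p,q)$ is surjective, and its kernel is spanned by $(X,n)$. This map is periodic in $u$. One has $d\Gamma=e^{i\theta}(dr+ir\,d\theta)/n$. Writing $z=Y\cdot e^{i\theta}$, we get from (\ref{lin})
$$dp=\frac{mr}nd\theta-z\,d\theta,\qquad dz=\frac mndr+p\,d\theta,\qquad dm=\frac{z\,dr+rp\,d\theta}n.$$
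Together with $n\,dn=r\,dr$ this gives
\begin{equation}dp=-q\,\frac{d\theta}n,\qquad dq=\eps p\,\frac{d\theta}n.\label{osc}\end{equation}
System (\ref{osc}) has constant coefficients in the time $\int d\theta/n$. Hence the eigenvalues of $M$ are $1$ and $\exp(\pm T\sqrt{-\eps})$.

Let $\eps\leq0$. The null vectors that are Lorentz orthogonal to $(X,n)$ have directions $\psi=\theta\pm\arccos(n/r)$. System (\ref{lin}) preserves orthogonality, so these functions solve (\ref{bike}). They increase by $2\pi$ over a period, hence $\rho=1$. If $\eps<0$, then by (\ref{mult}) the multipliers are $\exp(\pm T\sqrt{-\eps})$. This proves (\ref{sigmaw}) for $\eps\leq0$.

Let $\eps>0$. Take a null solution $(Y,m)=m(e^{i\psi},1)$ and set $\eta=\psi-\theta$. Then
$$Z:=q+i\sqrt\eps\,p=m\left(n\cos\eta-r+i\sqrt\eps\sin\eta\right).$$
Since $n>r$, the number $Z$ is never zero and is never a negative multiple of $e^{i\eta}$. Hence the difference between $\eta$ and a continuous branch of $\arg Z$ is bounded. By (\ref{osc}), $dZ=-i\sqrt\eps\,Z\,d\theta/n$. So $\arg Z$ decreases by $T\sqrt\eps$ over a period, and
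\begin{equation}\rho=1-\sqrt\eps\,\langle1/n\rangle.\label{rhow}\end{equation}
Finally, $n>\sqrt\eps$ because $r>0$. Thus $0<\rho<1$, and (\ref{sigmaw}) holds.
\end{proof}

\begin{example}\label{exdisc}
For the disc of radius $R$ centered at the origin and for an arbitrary $\ell$, the pair $(\Gamma/\ell,1)$ is a positive solution. Hence $\sigma=1-R^2/\ell^2$.
\end{example}

\subsection{First variation. Proof of Statement 1) of Theorem \ref{thm3}}

Consider a family (\ref{family}) and an analytic family of its positive solutions. A dot denotes the derivative in $t$ at fixed $u$. Thus $\dot\phi=0$, and $d\dot s=ds_1-ds_0$ does not depend on $t$. By (\ref{sigmaw}), the function $\sigma(t)=\sigma(K_t,1)$ is analytic.

\begin{proposition}\label{pvar}
One has
\begin{equation}\dot\sigma=-\frac T{2\pi^2}\oint w\,d\dot s.\label{var1}\end{equation}
\end{proposition}

\begin{proof}
Set $N=\oint n\,d\theta$. By (\ref{polar}) and the equality $r^2=n^2-\eps$,
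\begin{equation}\oint w\,ds=N-\eps T.\label{action}\end{equation}
One has $n\dot n=r\dot r+\dot\eps/2$. Integrating by parts, we get
$$\dot N=\oint(\dot n\,d\theta-\dot\theta\,dn)=\oint\frac{r\dot r\,d\theta-r\dot\theta\,dr}n+\frac{\dot\eps T}2.$$
The numerator in the last integral is $\dot X\wedge dX=n\dot w\,ds$. Thus $\dot N=\oint\dot w\,ds+\dot\eps T/2$. Now differentiate (\ref{action}). The terms $\oint\dot w\,ds$ cancel, and we obtain
$$\oint w\,d\dot s=-\frac{\dot\eps T}2-\eps\dot T=-\frac1{2T}\,\frac d{dt}(\eps T^2).$$
By (\ref{sigmaw}), this is (\ref{var1}).
\end{proof}

\begin{proof}[Proof of Statement 1) of Theorem \ref{thm3}]
We may take $\ell=1$. Let $W_t$ be the dual body of $K_t$. By (c),
$$\oint w\,d\dot s=2V(K_1,W_t)-2V(K_0,W_t)=\int(h_{K_1}-h_{K_0})\,dS_{W_t}\geq0.$$
Suppose that this integral vanishes for $t=0$. Then $h_{K_1}=h_{K_0}$ on $\supp S_{W_0}=\supp S_{K_0}$, so $K_1\subset K_0$ by (c), contrary to the assumption. Hence $\dot\sigma\leq0$ on $[0,1]$ and $\dot\sigma(0)<0$. Therefore $\sigma(K_1,1)<\sigma(K_0,1)$.
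\end{proof}

\subsection{The monotonicity formula and the two limits. Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proposition}\label{pmon}
The function $R_K$ is real analytic and satisfies (\ref{monform}). Its derivative is non-positive. If the derivative vanishes at some point, then $K$ is a disc.
\end{proposition}

\begin{proof}
Fix $\ell$ and consider the bodies $tK/\ell$ with $t$ close to $1$. Up to a shift of the parameter they form a family (\ref{family}), and $\sigma(t)=\sigma(K,\ell/t)$. This proves analyticity. At $t=1$ one has $d\dot s=ds$. By (\ref{var1}), (\ref{action}) and (\ref{sigmaw}),
$$\ell\,\frac{\partial\sigma}{\partial\ell}=-\dot\sigma=\frac T{2\pi^2}(N-\eps T)=2\langle n\rangle\langle1/n\rangle-2\sigma.$$
Since $R_K^2=\ell^2(1-\sigma)$, this is equivalent to (\ref{monform}).

The mean $\langle\cdot\rangle$ is taken with respect to a probability measure, by (\ref{polar}). Hence $\langle n\rangle\langle1/n\rangle\geq1$, with equality only if $n$ is constant on $\partial W$. In that case $|X|$ is constant, so $W$ is a disc. Then $K$ is a disc as well, because $d\Gamma=\ell\,dX/n$.
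\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The function $R_K$ is positive and non-increasing. Hence $\sigma=1-R_K^2/\ell^2$ increases strictly from $-\infty$ to $1$, and it vanishes at exactly one point $\ell_*$. It remains to apply Proposition \ref{psigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In view of Proposition \ref{pmon}, only the limits (\ref{limits}) have to be found.

Let $\ell\to+\infty$. The monodromy is elliptic, and we normalize the positive solution by $\eps=1$. One has $dX=n\,d\Gamma/\ell$, where $\Gamma$ runs along $\partial K$. Since $0\in W$, the number $\max|X|$ does not exceed the perimeter of $W$. Hence
$$\max|X|\leq\frac L\ell\max n\leq\frac L\ell(1+\max|X|).$$
So $X\to0$ and $n\to1$ uniformly. Therefore $\ell\,dX\to d\Gamma$ in total variation, and the area of $\ell W$ tends to $A$. By (\ref{rhow}) and integration in polar coordinates,
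$$2\pi\rho=\oint\left(1-\frac1{\sqrt{1+r^2}}\right)d\theta=\iint_W(1+|X|^2)^{-3/2}=\frac A{\ell^2}(1+o(1)).$$
Thus $R_K^2=\ell^2\rho(2-\rho)\to A/\pi$.

Let $\ell\to0$. The monodromy is hyperbolic. Let $\alpha=\phi-\psi$ be the steering angle along the attracting closed rear track, and let $s$ be the arc length on $\partial K$. By (\ref{mult}),
\begin{equation}R_K^2(\ell)=\ell^2+\left(\frac{\ell\ln\mu}{2\pi}\right)^2,\qquad\ell\ln\mu=\oint\cos\alpha\,ds\leq L.\label{small}\end{equation}
Hence $\lim R_K\leq L/2\pi$.

To get the opposite inequality, take a convex body $K'\subset K$ with smooth boundary, perimeter $L'$ and curvature at most $\kappa_0$. For $\ell\kappa_0<1$ the strip $0\leq\alpha\leq\arcsin(\ell\kappa_0)$ is forward invariant under equation (\ref{steer}) for $K'$. So it contains a periodic solution, which is attracting by (\ref{mult}). Formula (\ref{small}) for $K'$ and Statement 1) of Theorem \ref{thm3} give
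$$R_K(\ell)\geq R_{K'}(\ell)\geq\frac{L'}{2\pi}\sqrt{1-\ell^2\kappa_0^2}.$$
The perimeter $L'$ can be taken arbitrarily close to $L$. Hence $\lim R_K=L/2\pi$.
\end{proof}

Corollary \ref{corbounds} is the inequality $A/\pi<R_K^2(\ell)<L^2/4\pi^2$, written out by means of (\ref{defsigma}). Integrating (\ref{monform}), we also get an exact expression for the isoperimetric deficit:
$$L^2-4\pi A=8\pi^2\int_0^{+\infty}\left(\langle n\rangle\langle1/n\rangle-1\right)\ell\,d\ell.$$

\subsection{Second variation. Proof of Statement 2) of Theorem \ref{thm3}}

Fix a convex body and a positive solution $(x,w,n)$ of (\ref{mov}). Let $\mch$ be the space of $2\pi$-periodic Lipschitz functions of $\phi$. A prime denotes the derivative in $\phi$. We regard the elements of $\mch$ as functions of $u$, so that $df=f'd\phi$. By (\ref{mov}), one has $w\in\mch$, and $w'=x$ almost everywhere with respect to $d\phi$. Consider the symmetric bilinear form
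\begin{equation}Q(f,g):=\oint\frac{fg-f'g'}n\,d\phi-\oint\frac{wfg}{n^2}\,ds,\qquad f,g\in\mch.\label{defq}\end{equation}
By (\ref{mov}),
$$-\oint\frac{f'x}n\,d\phi=\oint f\,d\left(\frac xn\right)=\oint f\left(\frac{n^2-x^2}{n^2}\,ds-\frac wn\,d\phi\right).$$
Substituting this into (\ref{defq}), we get
\begin{equation}Q(f,w)=\eps\oint\frac f{n^2}\,ds.\label{qw}\end{equation}

\begin{proposition}\label{pwirt}
Let $\eps=1$. Set
$$m:=\sqrt{1+w^2},\qquad d\chi:=\frac n{m^2}\,d\phi.$$
Then $\oint d\chi=T<2\pi$. For every $f\in\mch$ the quotient $F=f/m$ is a $T$-periodic Lipschitz function of $\chi$, and
\begin{equation}Q(f,f)=\int_0^T\left(F^2-\left(\frac{dF}{d\chi}\right)^2\right)d\chi.\label{wirt}\end{equation}
\end{proposition}

\begin{proof}
One has $n^2=m^2+x^2$ and $x^2+n^2w^2=m^2r^2$. Equations (\ref{mov}) and (\ref{polar}) give
$$d\arctan\frac x{nw}=\frac{wm^2\,ds-nr^2\,d\phi}{m^2r^2}=\frac{d\theta}n-d\chi.$$
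The arctangent is a periodic function, since $nw>0$. Hence $\oint d\chi=T$, and $T<2\pi$ because $n>1$. The function $\chi$ is a bi-Lipschitz function of $\phi$, so $F$ is a Lipschitz function of $\chi$.

Set $G=dF/d\chi$. Then $f'=(wxF+nG)/m$, and
$$\frac{f^2-f'^2}n\,d\phi=\frac{m^4-w^2x^2}{nm^2}F^2d\phi-\frac{wx}n\,d(F^2)-G^2d\chi.$$
We integrate the middle term by parts, using
$$d\left(\frac{wx}n\right)=\frac{x^2-w^2}n\,d\phi+\frac{wm^2}{n^2}\,ds.$$
The resulting term with $ds$ cancels the last integral in (\ref{defq}). The total coefficient of $F^2d\phi$ is
$$\frac{m^4-w^2x^2+m^2(x^2-w^2)}{nm^2}=\frac{(m^2+x^2)(m^2-w^2)}{nm^2}=\frac n{m^2}.$$
This proves (\ref{wirt}).
\end{proof}

\begin{proposition}\label{psign}
Let $\eps\in\{-1,0,1\}$, $f\in\mch$ and $Q(f,w)=0$. Then $Q(f,f)\leq0$. If $Q(f,f)=0$, then $Q(f,g)=0$ for every $g\in\mch$.
\end{proposition}

\begin{proof}
Let $\eps\leq0$. Write $f=wy$, which is possible since $w>0$. The identity $((wy)')^2-(wy^2)'w'=w^2y'^2$ and formula (\ref{qw}) give
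$$Q(f,f)=Q(wy^2,w)-\oint\frac{w^2y'^2}n\,d\phi=\eps\oint\frac{wy^2}{n^2}\,ds-\oint\frac{w^2y'^2}n\,d\phi\leq0.$$
In the case of equality $y$ is a constant and $\eps y=0$. Then $Q(f,g)=yQ(w,g)=0$ by (\ref{qw}).

Let $\eps=1$. Consider the hyperplane $\mch_0=\{g\in\mch:\ \oint(g/m)\,d\chi=0\}$. By (\ref{wirt}), Wirtinger's inequality and the bound $T<2\pi$, the form $Q$ is negative definite on $\mch_0$. Since $w>0$, there is a $b\in\rr$ such that $f-bw\in\mch_0$. Then
$$Q(f,f)+b^2Q(w,w)=Q(f-bw,f-bw)\leq0.$$
One has $Q(w,w)>0$ by (\ref{qw}). Hence $Q(f,f)\leq0$, and equality forces $b=0$ and $f=0$.
\end{proof}

\begin{lemma}[Second Main Lemma]\label{ml2}
Consider a family (\ref{family}) in which $K_1$ is not a translate of $K_0$. If $\dot\sigma(t_0)=0$ for some $t_0\in(0,1)$, then $\ddot\sigma(t_0)>0$.
\end{lemma}

\begin{proof}
If $\eps(t_0)\neq0$, we rescale the positive solutions so that $\eps\equiv\pm1$ near $t_0$. If $\eps(t_0)=0$, then $\dot\eps(t_0)=0$ by (\ref{sigmaw}) and the assumption. So in both cases $\dot\eps(t_0)=0$. All the formulas below are taken at $t=t_0$. By (\ref{var1}), and since $d\dot s$ does not depend on $t$,
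\begin{equation}\oint w\,d\dot s=0,\qquad\ddot\sigma=-\frac T{2\pi^2}\oint\dot w\,d\dot s.\label{var2}\end{equation}

Differentiating (\ref{mov}) and the first integral in $t$, we get
$$d\dot w=\dot x\,d\phi,\qquad n\,d\dot s=d\dot x+\dot w\,d\phi-\dot n\,ds,\qquad n\dot n=x\dot x+w\dot w.$$
In particular, $\dot w\in\mch$ and $\dot w'=\dot x$. For every $g\in\mch$ integration by parts gives
$$\oint\frac gn\,d\dot x=-\oint\frac{g'\dot x}n\,d\phi+\oint\frac{gx\dot x}{n^2}\,ds.$$
Substitute this and the expression for $\dot n$ into $\oint g\,d\dot s$. The terms with $x\dot x$ cancel, and we obtain
\begin{equation}\oint g\,d\dot s=Q(\dot w,g)\qquad\text{for every }g\in\mch.\label{weak}\end{equation}

By (\ref{var2}) and (\ref{weak}), one has $Q(\dot w,w)=0$ and $\ddot\sigma=-\frac T{2\pi^2}Q(\dot w,\dot w)$. Hence $\ddot\sigma\geq0$ by Proposition \ref{psign}. If $\ddot\sigma=0$, then the same proposition and (\ref{weak}) give $\int g\,dS_{K_0}=\int g\,dS_{K_1}$ for all $g\in\mch$. So $S_{K_0}=S_{K_1}$, and $K_1$ is a translate of $K_0$ by (a). This contradicts the assumption.
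\end{proof}

\begin{proof}[Proof of Statement 2) of Theorem \ref{thm3}]
The functionals $R_\nu$ and $\ell_\nu$ differ by a constant factor, so we work with $\ell_\nu$. If $K_1$ is a translate of $aK_0$, then (\ref{bm}) is an equality by homogeneity. Suppose that this is not the case for any $a>0$. Set
$$a_j:=\ell_\nu(K_j),\qquad\widetilde K_j:=K_j/a_j,\qquad\sigma(t):=\sigma((1-t)\widetilde K_0+t\widetilde K_1,1).$$
Then $\sigma(0)=\sigma(1)=\nu$, and $\widetilde K_1$ is not a translate of $\widetilde K_0$. By Lemma \ref{ml2}, the function $\sigma(t)$ has no local maximum in $(0,1)$. Hence $\sigma(t)<\nu$ on this interval. For $t=a_1/(a_0+a_1)$ this reads
$$\sigma(K_0+K_1,\,a_0+a_1)<\nu.$$
The function $\sigma(K_0+K_1,\ell)$ increases strictly in $\ell$. Therefore $\ell_\nu(K_0+K_1)>a_0+a_1$. Theorem \ref{thm3} is proved.
\end{proof}

\subsection{Turning a bicycle in a convex room. A weighted Minkowski problem}

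The critical length has the following description, in which the front end need not follow the boundary.

\begin{corollary}
The number $\ell_*(K)$ is the greatest length of a bicycle that admits a closed Lipschitz motion in which the front end stays in $K$ and the frame turns monotonically through the angle $2\pi$.
\end{corollary}

\begin{proof}
Let $W$ be the dual body of $(K,\ell_*)$, and let $r(\theta)$ be its radial function. Here $\eps=0$ and $n=r$. The solution $\psi=\theta$ from the proof of Proposition \ref{psigma} is a motion of the required kind with $\ell=\ell_*$. Formula (\ref{action}) for $K/\ell_*$ gives $2V(K,W)=\ell_*\int_0^{2\pi}r\,d\theta$.

Consider any such motion, with length $\ell$, front track $\gamma$ and frame angle $\psi$. The point $Y=r(\psi)e^{i\psi}$ runs monotonically once along $\partial W$. By (\ref{bike}) and integration by parts,
$$\ell\int_0^{2\pi}r\,d\theta=\oint Y\wedge d\gamma=\oint\gamma\wedge dY\leq\int h_K\,dS_W=2V(K,W).$$
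Hence $\ell\leq\ell_*$.
\end{proof}

The dual body also solves a Minkowski problem with a weight. For problems of this type see \cite{livshyts}.

\begin{corollary}
Let $K$ be a convex body. Consider the convex bodies $W$ such that the tangent angle sends the measure $(1+|X|^2)^{-1/2}|dX|$ on $\partial W$ to $S_K$. Such a body exists if and only if $\ell_*(K)<1$, and then it is unique.
\end{corollary}

\begin{proof}
Given $W$, set $n=\sqrt{1+|X|^2}$ and $d\Gamma=dX/n$ along $\partial W$. By (a) and (b), the curve $\Gamma$ bounds a translate of $K$. The pair $(X,n)$ is a periodic solution of (\ref{lin}) with $n>0$ and $\eps=1$. Conversely, every such solution gives a body $W$ with the required property, by Proposition \ref{ppos}. By Lemma \ref{ml1}, there is at most one such solution. It exists exactly when the monodromy for $\ell=1$ is elliptic, that is, when $\ell_*(K)<1$.
\end{proof}

\end{document}
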